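# Master symmetries of Adler's equation and Virasoro algebras for all the Adler–Bobenko–Suris equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** One residue formula is shown to give hierarchies of nonlocal master symmetries for all the Adler–Bobenko–Suris equations H1–H3 and Q1–Q4, and all their commutators are computed. In particular, the second master symmetry of Q4 is found, and it is proved that it must change the modulus of the elliptic curve. Once local coordinates on the spectral curve are added to the parameters, the two lattice directions yield two commuting centerless Virasoro algebras. For Q4 the list is complete among symmetries polynomial in the lattice coordinates and the potentials, and those which fix all parameters form an algebra of Krichever–Novikov type. Non-isospectral hierarchies for the general Yamilov discretization of the Krichever–Novikov equation follow.

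## 1 Introduction

Master symmetries generate the commuting flows of an integrable equation. The higher ones are usually nonlocal, and they typically form part of a Virasoro algebra acting on the spectral parameter [MF, OS].

For the Adler–Bobenko–Suris (ABS) equations [ABS] the local theory is well developed. Their three-point symmetries and first master symmetries were found in [RH, TTX]. The former are cases of Yamilov's discretization of the Krichever–Novikov equation (YdKN) [LPSY]. Local hierarchies have been obtained from the master symmetry [X09], from a recursion operator [MWX], and by expanding Bäcklund transformations [R, RS].

The nonlocal theory is due to Xenitidis [X11], who constructed higher master symmetries for H1–H3 and Q1–Q3. He established the Virasoro relations for H1 and Q1$_0$, observed them on examples for H2, Q1$_\delta$ and Q2, and found the commutators between the two directions for H1. He left open the second master symmetry of Adler's equation Q4 and the corresponding structures for the general YdKN equation. To our knowledge these questions have remained open. For the continuous Krichever–Novikov equation, nonlocal symmetries were found in [An].

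In this paper we construct the whole hierarchy for every ABS equation, Q4 included, and compute all commutators in both directions (Theorems 1 and 2). For Q4 we prove that there are no further symmetries of this kind (Theorem 3). The second master symmetry of Q4 corresponds to a vector field with one simple pole on an elliptic curve. No such global field exists, so this symmetry has to deform the curve.

Several ideas are borrowed. The formal Bäcklund transformations, and the generating function of local symmetries, are those of Rasin and Schiff [R, RS]; see also [A]. That Virasoro symmetries move the spectral curve is known for the KP hierarchy [GO]. The elliptic $r$-matrix is Sklyanin's [Sk], and its variation with the modulus is familiar from isomonodromic deformations on a torus [T]. The commutators are computed by the factorization argument of $r$-matrix theory [STS].

The paper is organized as follows. Section 2 fixes the notation, and Section 3 derives the basic identity for the Lax maps and the conservation laws. The master symmetries are constructed in Section 4 and their commutators in Section 5. Section 6 determines the symmetry algebra of Q4, Section 7 treats the YdKN equation, and Section 8 concludes. The Appendix lists the equations and proves two functional identities.

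## 2 The Adler–Bobenko–Suris equations

The equations have the form $Q(u,x,y,z;\alpha,\beta)=0$, where $u,x,y,z$ stand for $u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1}$. We use the additive parameters of the Appendix and also write $(\alpha_1,\alpha_2)=(\alpha,\beta)$ and $(n_1,n_2)=(n,m)$. The shifts are $S_1,S_2$, and $\Delta_j=S_j-1$, $u_k=S_1^ku$, $\tilde u_k=S_2^ku$.

We use the following standard properties [ABS, X11]. The polynomial $Q$ is affine linear, has the symmetries of the square up to sign, and is three-dimensionally consistent. For $\beta=\alpha$ it is a nonzero multiple of $(u-z)(x-y)$. For some $c=c(\alpha,\beta)$,
$$QQ_{yz}-Q_yQ_z=cf_\alpha(u,x),\quad QQ_{xz}-Q_xQ_z=-cf_\beta(u,y),\quad QQ_{uz}-Q_uQ_z=c\,h_{\beta\alpha}(x,y),\tag{1}$$
and the same holds for the opposite pairs of vertices. The symmetric biquadratics $f_\lambda$ and $h_{\lambda\nu}=-h_{\nu\lambda}=(x-y)^2/(\lambda-\nu)+O(\lambda-\nu)$ both solve
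$$\partial_\lambda F=\tfrac12(F_xF_y-FF_{xy}).\tag{2}$$
The discriminant of $f_\lambda(x,\cdot)$ is a quartic $r(x)$ independent of $\lambda$.

Let $\mathfrak s\cong\mathfrak{sl}_2$ be the space of polynomials $a=a_2y^2+a_1y+a_0$, regarded as vector fields. Its bracket and invariant form are
$$[a,b]=ab'-a'b,\qquad (a,b)=a_2b_0+a_0b_2-\tfrac12a_1b_1,$$
so that $((y-x)^2,b)=b(x)$. Möbius maps act on $\mathfrak s$ by push-forward. An element commuting with two linearly independent elements is zero.

We introduce an extra label $o$ and put $h_{\lambda o}=f_\lambda$. Define $a_{\lambda\nu}(x)\in\mathfrak s$ and operators $R_{\nu\lambda}$ on $\mathfrak s$ by
$$a_{\lambda\nu}(x)=h_{\lambda\nu}(x,\cdot),\qquad (R_{\nu\lambda}X)(x)=(a_{\lambda\nu}(x),X).$$
For $\nu\ne o$ we have $R_{\nu\lambda}=R(\lambda-\nu)$, where $R(t)=1/t+O(t)$ is symmetric and odd in $t$.

For the Q equations $o$ is the point $0$, and
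$$R(t)^2=\wp(t)-E.\tag{3}$$
Here $E$ is the traceless symmetric operator with $(E(y-x)^2)(x)=r(x)/2$, and $\wp$ has invariants $g_2=2\operatorname{tr}E^2$, $g_3=4\det E$. We consider each Q equation together with its Möbius images and rescalings. Thus $r$, or equivalently $E$, is a parameter ranging over operators of a fixed Jordan type. For Q4, $r$ is an arbitrary quartic with simple roots.

Let $\mathcal P$ be the field of meromorphic functions of the parameters on a small domain, and let $\mathcal F=\mathcal P(u_k,\tilde u_k:k\in\mathbb Z)$. The shifts act on $\mathcal F$ through the equation.

The motion of the parameters is governed by the following kernel.

| | H1, H2 | H3 | Q1–Q4 |
|---|---|---|---|
| $\chi(\lambda,\mu)$ | $1/(\mu-\lambda)$ | $1/(e^{\mu-\lambda}-1)$ | $\zeta(\mu-\lambda)-\zeta(\mu)$ |

Its derivative $P(\mu-\lambda)=\partial_\lambda\chi$ is even and equals $(\mu-\lambda)^{-2}+O(1)$. Let $D_\mu$ be the vector field which acts on every lattice parameter and every spectral variable $\lambda$ other than $\mu$, and in the Q cases also on $E$, by
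$$D_\mu\lambda=\chi(\lambda,\mu),\qquad D_\mu E=2E^2-\tfrac13g_2.\tag{4}$$
This preserves the Jordan type and gives
$$D_\mu r=\tfrac16rr''-\tfrac18r'^2,\qquad D_\mu g_2=6g_3,\qquad D_\mu g_3=\tfrac13g_2^2.$$
The following identities, in the first of which $\nu=o$ is allowed, are proved in the Appendix:
$$D_\mu R_{\nu\lambda}+P(\mu-\lambda)R_{\nu\lambda}=R_{\nu\mu}\,\partial_\mu R_{\mu\lambda},\tag{5}$$
$$D_\mu D_\nu+2P(\mu-\nu)D_\nu=D_\nu D_\mu+2P(\mu-\nu)D_\mu.\tag{6}$$

## 3 Lax maps and conservation laws

Solving $Q(u,x,y,z;\alpha,\lambda)=0$ for $z$ attaches a Möbius map $L_\lambda:y\mapsto z$ to the edge $(u,x)$. Reversing the edge inverts the map. For a derivation $d$, let $dL\,L^{-1}\in\mathfrak s$ be the polynomial whose value at $z$ is $dz$ at fixed $y$. Then
$$d(La)=L\,da-[dL\,L^{-1},La].$$

Put $f=f_\alpha(u,x)$. Relations (1) give
$$\partial_uL_\lambda\,L_\lambda^{-1}=a_{\lambda o}(x)/f,\qquad \partial_xL_\lambda\,L_\lambda^{-1}=-a_{\lambda\alpha}(u)/f.\tag{7}$$
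Comparison with the same formulas for the reversed edge yields
$$L_\lambda a_{\lambda o}(u)=a_{\lambda\alpha}(u),\qquad L_\lambda a_{\lambda\alpha}(x)=a_{\lambda o}(x).\tag{8}$$

The equality $\partial_x\partial_uz=\partial_u\partial_xz$ is the classical Yang–Baxter equation
$$[R_{\nu\lambda}X,R_{\nu\mu}Y]=R_{\nu\lambda}[X,R_{\lambda\mu}Y]+R_{\nu\mu}[R_{\mu\lambda}X,Y]\tag{9}$$
for $\nu=o$, evaluated on perfect squares $X,Y$, which span $\mathfrak s$. Each $h$ is the edge biquadratic of a Q equation, so (9) holds for all $\nu$.

Next let $A_\lambda=\partial_\lambda L_\lambda\,L_\lambda^{-1}$. We claim that
$$A_\lambda=[a_{\lambda o}(x),a_{\lambda\alpha}(u)]/(2f).\tag{10}$$
Indeed, (2) reads $\partial_\lambda a=\frac12[\partial_ua,a]$. Differentiating the first relation (8) in $\lambda$ and in $u$ then shows that the difference of the two sides of (10) commutes with $a_{\lambda\alpha}(u)$. By reversing the edge, it also commutes with $a_{\lambda o}(x)$, so it vanishes.

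The construction rests on the following identity.

**Lemma 1.** *For $X\in\mathfrak s$ and a scalar $\xi$, put $\tilde X=L_\mu X+\xi A_\mu$. Let $d$ act on the parameters and on $\lambda$ as $\xi D_\mu$, and let $du=(R_{o\mu}X)(u)$, $dx=(R_{o\mu}\tilde X)(x)$. Then $dx=(R_{\alpha\mu}X)(x)$ and*
$$dL_\lambda\,L_\lambda^{-1}=R_{\lambda\mu}\tilde X-L_\lambda R_{\lambda\mu}X.\tag{11}$$

*Proof.* The formula for $dx$ follows from (8) and (10). By linearity there are two cases of (11).

*Case $\xi=0$.* Rename $\lambda$ as $\beta$, and let $\mathcal M$ be the product of the maps $L_\mu$ around the quadrilateral, starting at $u$. By consistency $\mathcal M=1$ on $Q=0$, so $Q_x\partial_u\mathcal M=Q_u\partial_x\mathcal M$ there. By (7) and (8),
$$\partial_u\mathcal M=\frac{a_{\mu\alpha}(x)}{f}-\frac{a_{\mu\beta}(y)}{f_\beta(u,y)},\qquad \partial_x\mathcal M=-\frac{a_{\mu o}(u)}{f}+\frac{L_\mu^{-1}a_{\mu\beta}(z)}{f_\beta(x,z)}.$$
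By (1), $Q_xf=-Q_yf_\beta(u,y)$ and $Q_uf=-Q_zf_\beta(x,z)$. Hence
$$Q_ua_{\mu o}(u)+Q_xa_{\mu\alpha}(x)+Q_ya_{\mu\beta}(y)+Q_zL_\mu^{-1}a_{\mu\beta}(z)=0.$$
Pairing with $X$ gives (11), in the form
$$(R_{\lambda\mu}L_\mu-L_\lambda R_{\lambda\mu})X=\big\{(a_{\mu o}(u),X)\,a_{\lambda o}(x)-(a_{\mu\alpha}(x),X)\,a_{\lambda\alpha}(u)\big\}/f.\tag{12}$$

*Case $X=0$, $\xi=1$.* Now $du=dx=0$, and we must show that $B=D_\mu L_\lambda\,L_\lambda^{-1}-R_{\lambda\mu}A_\mu$ vanishes. Write $b_\lambda=a_{\lambda\alpha}(u)$ and $R'=\partial_\mu R_{\lambda\mu}$.

The transpose of (5) is $(D_\mu+P)a_{\lambda\nu}=-R'a_{\mu\nu}$. Applying $D_\mu$ to the first relation (8) therefore gives
$$[D_\mu L_\lambda\,L_\lambda^{-1},b_\lambda]=(R'L_\mu-L_\lambda R')a_{\mu o}(u).$$
Differentiate (12) in $\mu$ and then set $X=a_{\mu o}(u)$. Since $(\partial_\mu a,a)=0$, the right-hand side above equals
$$R_{\lambda\mu}[A_\mu,b_\mu]-s_1b_\lambda,\qquad s_1=(\partial_\mu a_{\mu\alpha}(x),a_{\mu o}(u))/f.$$
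The transpose of (9) reads
$$(b_\mu,X)\,\partial_ub_\lambda=(\partial_ub_\mu,X)\,b_\lambda+R_{\lambda\mu}[X,b_\mu]-[R_{\lambda\mu}X,b_\lambda].$$
Take $X=A_\mu$, which is orthogonal to $b_\mu$. We obtain $[B,b_\lambda]=-(s_1+s_2)b_\lambda$, where by (10) and (2)
$$s_2=(\partial_ub_\mu,A_\mu)=-(\partial_\mu a_{\mu\alpha}(u),a_{\mu o}(x))/f.$$
By (5) with $\nu=o$, we have $fs_1=-(D_\mu+P(\mu-\alpha))f_\alpha(u,x)$, which is symmetric in $u,x$. So $s_1+s_2=0$, and $B$ commutes with $b_\lambda$.

Finally, (12) with $X=L_\mu^{-1}A_\mu$ has zero right-hand side. Hence the analogue of $B$ for the reversed edge is $-L_\lambda^{-1}B$. Thus $B$ also commutes with $a_{\lambda o}(x)$, and $B=0$. $\square$

We turn to conservation laws. From now on $L_j$ and $A_j$ refer to the edge $(u,S_ju)$. Fix $i\in\{1,2\}$ and put $\varepsilon=\lambda-\alpha_i$.

The form of $Q$ at $\lambda=\alpha_i$ shows that $S_iv=L_i(v)$ can be solved recursively. It has unique solutions
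$$v^\pm=S_i^{\pm1}u+O(\varepsilon)\in\mathcal F[[\varepsilon]].$$
For $j\ne i$, consistency shows that $S_j^{-1}(L_j(v^\pm))$ is a solution with the same leading term. So $S_jv^\pm=L_j(v^\pm)$ for both $j$.

By (8), the multipliers $\omega_j^\pm=(\partial_yL_j)(v^\pm)$ are
$$\omega_j^\pm=\frac{h_{\lambda\alpha_j}(u,S_jv^\pm)}{f_\lambda(u,v^\pm)}=\frac{f_\lambda(S_ju,S_jv^\pm)}{h_{\lambda\alpha_j}(S_ju,v^\pm)}.\tag{13}$$
Their order in $\varepsilon$ is $\mp1$ if $j=i$, and $0$ otherwise.

The chain rule gives the conservation law $\Delta_1\log\omega_2^+=\Delta_2\log\omega_1^+$. We introduce potentials by
$$\Delta_j\vartheta=\partial_\varepsilon\log\omega_j^+,\qquad \vartheta=\sum_{k\ge0}\theta_{i,k}\,\varepsilon^{k-1},\qquad\theta_{i,0}=-n_i.$$
Let $\mathcal A$ be the polynomial ring over $\mathcal F$ in all the $\theta_{i,k}$.

Define
$$Y=\frac{(y-v^+)(y-v^-)}{v^+-v^-},\qquad X=\vartheta Y+\partial_\varepsilon v^+-\frac{\partial_\varepsilon(v^+-v^-)}{(v^+-v^-)^2}(y-v^+)^2.\tag{14}$$
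These quadratics are characterized by $Y(v^\pm)=0$, $Y_y(v^+)=1$ and by $X(v^\pm)=\partial_\varepsilon v^\pm$, $X_y(v^+)=\vartheta$. Checking these three conditions after a shift gives
$$S_jY=L_jY,\qquad S_jX=L_jX+A_j.\tag{15}$$

## 4 Hierarchies of master symmetries

A *symmetry* is a derivation of $\mathcal A$ which commutes with the shifts, annihilates $n$ and $m$, and acts on $\mathcal P$ as a vector field.

Let $T=(\xi,p)$ consist of two Laurent series over $\mathcal P$ at each of the points $\alpha_1,\alpha_2$. Put $W=\xi X+pY$ at each point, and let $\operatorname{Res}$ denote the sum of the two residues. We define $Z=Z_T$ by
$$Z|_{\mathcal P}=\operatorname{Res}_\mu\xi(\mu)D_\mu,\qquad Zu=\operatorname{Res}_\mu\big(f_\mu(u,\cdot),W(\mu)\big),\tag{16}$$
and we put
$$\kappa(\lambda)=\operatorname{Res}_\mu\xi(\mu)\chi(\lambda,\mu),\qquad M(\lambda)=\operatorname{Res}_\mu R_{\lambda\mu}W(\mu).$$

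By (15), $S_jW=L_jW+\xi A_j$, so Lemma 1 applies on every edge. Taking $\lambda=\beta$ in (11), the variation of $z$ forced by $Q=0$ is
$$(R_{\beta\mu}S_1W)(z)=(R_{o\mu}S_2S_1W)(z).$$
Hence $Z$ is a well-defined derivation $\mathcal F\to\mathcal A$ commuting with the shifts.

Let $\hat Z$ be its extension with $\hat Z\lambda=\kappa(\lambda)$. On series in $\varepsilon$ it acts as $Z+(\kappa-Z\alpha_i)\partial_\varepsilon$. The residue of (11) is
$$\hat ZL_j\,L_j^{-1}=S_jM-L_jM.\tag{17}$$

We now extend $Z$ to the potentials. Both $\chi(\lambda,\mu)$ and $R_{\lambda\mu}$ equal $1/(\mu-\lambda)$ up to regular terms. Therefore, at each $\alpha_i$,
$$M^+:=M+W\ \text{ is regular},\qquad \eta:=\kappa+\xi-Z\alpha_i\in\varepsilon\mathcal P[[\varepsilon]].$$
Put $Z^+=Z+\eta\partial_\varepsilon=\hat Z+\xi\partial_\varepsilon$. By (15) and (17), $Z^+L_j\,L_j^{-1}=S_jM^+-L_jM^+$.

It follows that $e=Z^+v^\pm-M^+(v^\pm)$ satisfies $S_ie=\omega_i^\pm e$. Comparing orders in $\varepsilon$ gives $e=0$, that is,
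$$Z^+v^\pm=M^+(v^\pm).\tag{18}$$
Consequently $Z^+\log\omega_j^+=\Delta_j\Phi$, where $\Phi=M^+_y(v^+)$. We define
$$Z\vartheta=\partial_\varepsilon(\Phi-\eta\vartheta).\tag{19}$$
The right-hand side is regular, so $Zn_i=0$. Applying $\Delta_j$ to it gives $Z\Delta_j\vartheta$. Thus **$Z_T$ is a symmetry for every $T$**. If $p=0$ and $\xi\in\varepsilon\mathcal P[[\varepsilon]]$, then $Z_T=0$. Regular series $p$ only translate the potentials.

For $k\ge1$, let $V_k$ and $G_k$ correspond to $(0,\varepsilon^{-k})$ and $(\varepsilon^{1-k},0)$ at $\alpha$, with zero at $\beta$. Define $\tilde V_k,\tilde G_k$ in the same way at $\beta$. The characteristic of $V_k$ is the coefficient $N_{k-1}$ of
$$N=(f_\lambda(u,\cdot),Y)=\frac{f_\lambda(u,v^+)}{v^+-v^-}-\frac12(\partial_yf_\lambda)(u,v^+)=\sum_{k\ge0}N_k\varepsilon^k.$$
Thus $V_1$ is the known three-point symmetry, and $G_1=-nN_0\partial_u+\partial_\alpha$ is, up to sign, the known master symmetry.

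Let us write out $G_2$. Put $w_k=u_{k+1}-u_{k-1}$, $w=w_0$ and $f^\pm=f_\alpha(u,u_{\pm1})$. Equation (18) for $G_1$ gives $v^\pm=u_{\pm1}\mp\varepsilon S_1^{\pm1}N_0+O(\varepsilon^2)$. Then (13) and (14) yield
$$\Delta_1\theta_{1,1}=S_1\partial_uN_0-\frac{2S_1^2N_0}{w_1},$$
$$G_2u=-nN_1+\theta_{1,1}N_0+\frac{f^+}{w^2}(S_1+S_1^{-1})N_0-\frac12(\partial_y^2f_\alpha)\,S_1N_0.$$
Replace the potential by
$$\phi=-\theta_{1,1}+\partial_uN_0-\frac{2N_0}{w_{-1}}-\frac{2S_1N_0}{w},\qquad\text{so that}\qquad \Delta_1\phi=\frac{2N_0}{w_{-1}}-\partial_uN_0.$$
This is the density of the potential $\phi^{(1)}$ of [X11]. We use the identities
$$N_0^2=\frac{f^+f^-}{w^2}+\frac r4,\qquad \partial_\alpha N_0=\frac{f^+f_u^--f^-f_u^+}{2w^2},\qquad N_1=\partial_\alpha N_0+\frac{f^-S_1N_0+f^+S_1^{-1}N_0}{w^2}.$$
They give, for every ABS equation,
$$(G_2+V_2)u=-nN_1-\phi N_0-\frac{r(u)}{2w_{-1}}+\frac{r'(u)}8.$$

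For Q4, the form $r=4u^3-g_2u-g_3$ is preserved after adding the Möbius field $(\frac12u^2-\frac5{24}g_2)\partial_u$. The **second master symmetry of Q4** is then
$$\boxed{\begin{aligned}&\Big(-nN_1-\phi N_0-\frac{r(u)}{2w_{-1}}+2u^2-\frac{g_2}3\Big)\partial_u\\&\qquad-\zeta(\alpha)\,\partial_\alpha+\big(\zeta(\alpha-\beta)-\zeta(\alpha)\big)\partial_\beta+6g_3\,\partial_{g_2}+\frac{g_2^2}3\,\partial_{g_3}.\end{aligned}}\tag{20}$$

*Remark.* By (19), $G_1\theta_{1,k}-k\theta_{1,k+1}\in n\mathcal F$ for $k\geq1$. So our potentials obey the recursion by which the canonical potentials are generated in [X11]. The characteristics $R_1,R_2$ of that paper are $N_0,-N_1$. $\square$

## 5 Virasoro algebras

In this section a prime on a series denotes $\partial_\varepsilon$, and $[\xi,\eta]=\xi\eta'-\xi'\eta$. We write $Z_a$ for $Z_{T_a}$.

**Theorem 1.** *For every ABS equation, $[Z_a,Z_b]=Z_c$, where at each of the two points*
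$$\begin{aligned}\xi_c&=-[\xi_a,\xi_b]+\big(Z_a\xi_b+[\eta_a,\xi_b]\big)-\big(Z_b\xi_a+[\eta_b,\xi_a]\big),\\ p_c&=-\xi_ap_b'+\xi_bp_a'+\big(Z_ap_b+\eta_ap_b'\big)-\big(Z_bp_a+\eta_bp_a'\big).\end{aligned}\tag{21}$$

*Proof.* Consider the following derivations of $\mathcal A((\varepsilon))[y]$:
$$\nabla=\partial_\varepsilon+X\partial_y,\quad \mathbf Y=Y\partial_y,\quad \mathbf T=\xi\nabla+p\mathbf Y,\quad \mathbf Z=\hat Z+M\partial_y,\quad \mathbf Z^+=\mathbf Z+\mathbf T.$$
By (14) and (18), $\nabla$, $\mathbf Y$ and $\mathbf Z^+$ preserve the ideals $(y-v^\pm)$. Modulo $(y-v^+)^2$ they multiply $y-v^+$ by $\vartheta$, $1$ and $\Phi$ respectively. A quadratic which vanishes at $v^-$ and doubly at $v^+$ is zero. Hence (19) gives
$$[\nabla,\mathbf Y]=[\mathbf Z^+,\mathbf Y]=0,\qquad[\mathbf Z^+,\nabla]=-\eta'\nabla.\tag{22}$$
With these relations, (21) is equivalent to
$$\mathbf T_c=[\mathbf Z_a^+,\mathbf T_b]-[\mathbf Z_b^+,\mathbf T_a]-[\mathbf T_a,\mathbf T_b]=[\mathbf Z_a^+,\mathbf Z_b^+]-[\mathbf Z_a,\mathbf Z_b].\tag{23}$$
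In components,
$$\begin{aligned}\xi_c&=(\hat Z_a-\kappa_a')\xi_b-(\hat Z_b-\kappa_b')\xi_a+[\xi_a,\xi_b],\\ W_c&=\hat Z_aW_b+\xi_a(M_b^+)'-\hat Z_bW_a-\xi_b(M_a^+)'+[W_a,M_b]+[M_a,W_b]+[W_a,W_b].\end{aligned}$$

We show that $[\mathbf Z_a,\mathbf Z_b]=\mathbf Z_c$ on $\mathcal F$, $\lambda$ and $y$. Two rules are used:
$$\hat Z_a\operatorname{Res}_\nu F=\operatorname{Res}_\nu(\hat Z_aF+\kappa_a'F),\qquad \operatorname{Res}_\nu\operatorname{Res}_\mu F=\operatorname{Res}_\mu\operatorname{Res}_\nu F+\operatorname{Res}_\mu\operatorname{Res}_{\nu=\mu}F.$$
In the first, $\hat Z_a$ acts on $\nu$ as well; it holds because a derivative has no residue. The second holds when the poles lie on $\mu=\alpha_i$, $\nu=\alpha_i$ and $\mu=\nu$.

Let $q$ be a function of the parameters and $\lambda$, and let $F$ be either side of (6) applied to $q$. The first rule gives
$$\hat Z_a\hat Z_bq=\operatorname{Res}_\nu\big((\hat Z_a-\kappa_a')\xi_b\big)D_\nu q+\operatorname{Res}_\nu\operatorname{Res}_\mu\xi_a(\mu)\xi_b(\nu)F.$$
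The principal part of $F$ at $\nu=\mu$ is $2D_\mu q/(\nu-\mu)^2+\partial_\mu D_\mu q/(\nu-\mu)$. By the second rule and integration by parts, the double residues in the commutator add up to $\operatorname{Res}_\mu[\xi_a,\xi_b]D_\mu q$. Hence $[\hat Z_a,\hat Z_b]q=\hat Z_cq$.

Next write $\Pi W=\operatorname{Res}_\mu R_{\lambda\mu}W(\mu)$, allowing $\lambda=o$. By (5) and the two rules,
$$\hat Z_aM_b=\Pi(\hat Z_aW_b)+\operatorname{Res}_\nu\operatorname{Res}_\mu\xi_a(\mu)R_{\lambda\mu}\,\partial_\mu R_{\mu\nu}W_b(\nu)=\Pi\big(\hat Z_aW_b+\xi_a(M_b+W_b)'\big).$$
By (9) and the second rule,
$$[M_a,M_b]=\Pi\big([W_a,M_b]+[M_a,W_b]+[W_a,W_b]\big).$$
Therefore $\hat Z_aM_b-\hat Z_bM_a+[M_a,M_b]=\Pi W_c$. This is the required equality on $y$, and for $\lambda=o$ it is the equality on $u$.

By (23), the derivation $[\mathbf Z_a^+,\mathbf Z_b^+]-\mathbf Z_c^+$ now annihilates $\mathcal F$, $\varepsilon$ and $y$. By (22), its commutator with $\nabla$ is a multiple of $\nabla$, and applying it to $\varepsilon$ shows that the multiple is zero. So this derivation annihilates $X$, and hence $\vartheta$. $\square$

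In particular all $V_k,\tilde V_k$ commute, and their commutators with any $G_l$ or $\tilde G_l$ have local characteristics. Thus the $G_l,\tilde G_l$ are master symmetries.

For H1, H2, Q1 and Q2, the function $\chi-1/(\mu-\lambda)$ does not depend on $\lambda$. So $G_k$ has $\eta=0$ at $\alpha$, and
$$[V_i,V_j]=0,\qquad[G_i,V_j]=jV_{i+j},\qquad[G_i,G_j]=(j-i)G_{i+j}.\tag{24}$$
These are the relations anticipated in [X11].

For Q4 there are lower terms. The series $\eta$ of $G_2$ and $G_3$ are $\varepsilon^{-1}-\zeta(\varepsilon)$ and $\varepsilon^{-2}-\wp(\varepsilon)$. For example,
$$[G_2,V_1]u=V_3u,\qquad[G_2,G_3]=G_5-\tfrac7{30}g_2\,G_1.$$

All such terms, and all commutators between the two directions, come from the motion of the coordinate $\varepsilon$. To remove them, adjoin to $\mathcal P$ the coefficients of two formal coordinates $t_i=\sum_{k\ge1}c_{i,k}\varepsilon^k$, and extend each $Z$ by $Z^+t_i=0$.

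**Theorem 2.** *Let $\mathfrak w=\mathbb C((t))\partial_t\ltimes\mathbb C((t))$. Identify an element of $\mathfrak w\oplus\mathfrak w$ with $T=(\xi\partial_\varepsilon,p)$ by substituting $t=t_i$ in the $i$-th summand. For every ABS equation, $T\mapsto-Z_T$ is a Lie algebra homomorphism from $\mathfrak w\oplus\mathfrak w$ to the symmetries.*

*Proof.* The proof of Theorem 1 is unchanged over the larger field. The derivation in its last paragraph also annihilates the $t_i$, and hence the $c_{i,k}$. From $Z^+t_i=0$ we get $Z_a^+p_b=0$ and $Z_a^+\xi_b=\eta_a'\xi_b$. So the terms in parentheses in (21) vanish, and $T_c=-[T_a,T_b]$. $\square$

## 6 The symmetry algebra of Q4

A *shadow* is a derivation $Z:\mathcal F\to\mathcal A$ which commutes with the shifts and acts on $\mathcal P$ as a vector field. We do not assume that it extends to the potentials. Its characteristic $K=Zu$ satisfies
$$\ell(K)+ZQ=0,\qquad \ell=Q_u+Q_xS_1+Q_yS_2+Q_zS_1S_2,\tag{25}$$
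where $ZQ$ means that $Z$ acts on the coefficients of $Q$.

The *point shadows* are the $\mathcal P$-linear combinations of the following:

- the Möbius fields $Zu=b(u)$, $Zr=2b'r-br'$, with $b\in\mathfrak s$;
- the scaling $Zu=0$, $Zr=2r$, $Z\alpha_i=-\alpha_i$.

They preserve the $j$-invariant. No nonzero point shadow annihilates $r$, because $r$ has four simple roots.

Let $\mathfrak L$ be the Lie algebra of vector fields $\xi\partial_\lambda$, where $\xi$ is elliptic with the periods of $\wp$, has poles only at $\alpha$ and $\beta$, and satisfies $\xi(0)=0$. It has codimension one in the two-point Krichever–Novikov algebra of the torus [KN].

**Theorem 3.** *For equation Q4 the following hold.*

1. *Every shadow is the sum of some $Z_T$ and a point shadow.*
2. *The shadows which annihilate all parameters are exactly the $Z_{(\xi,p)}$ with $\xi\in\mathfrak L$. The map $T\mapsto -Z_T$ is a Lie algebra homomorphism on $\mathfrak L\ltimes\bigoplus_i\mathcal P((\lambda-\alpha_i))$, and $Z_Tu=0$ there only if $\xi=0$ and $p$ is regular.*
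3. *A shadow whose characteristic involves $\theta_{1,1}$, but no other $\theta_{i,k}$ with $k\ge1$, changes the $j$-invariant. In particular, Q4 has no such second master symmetry on a fixed curve.*

The proof takes five steps. "Degree" means total degree in all the $\theta_{i,k}$, including $n$ and $m$.

We first record how the series at $\alpha$ depend on the variables. The series $v^+$ involves only $u_k$ with $k\ge0$, and $v^-$ only those with $k\le0$. Differentiating $S_1v=L_1(v)$ gives
$$S_1(\partial v/\partial u_{k-1})=\omega_1\,\partial v/\partial u_k,\qquad k\ne0,1.$$
Hence $\partial v^\pm/\partial u_{\pm l}$ has order exactly $l-1$ for $l\ge1$. Also $\partial N/\partial v^\pm=\mp f_\lambda(u,v^\mp)/(v^+-v^-)^2$. Together with (13), this gives two facts.

**(a)** The extreme variables of $N_{l-1}$ are $u_{\pm l}$, and $\partial N_{l-1}/\partial u_{-l}$ depends on $u_1$. In particular the $N_k$ of the two directions are linearly independent.

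**(b)** For $k\geq1$, $\Delta_1\theta_{1,k}$ depends only on $u_0,\dots,u_{k+2}$. Its derivative in $u_{k+2}$ is $1/(u_2-u_0)$ times a nonzero function of $u_1,u_2,\dots$. The quantity $\Delta_1\theta_{2,k}$ depends only on $u_1$ and the $\tilde u_l$.

**Step 1. An $S_2$-invariant $I\in\mathcal A$ of degree at most one lies in $\mathcal P+\mathcal Pn$.**

Suppose first that $I\in\mathcal F$. Looking at its extreme variables $\tilde u_l$ shows that it depends only on the $u_k$. After a shift, $I=I(u_0,\dots,u_b)$.

At $\beta=\alpha$ the equation gives $z=u$, so that $S_2^{b+1}u_k=\tilde u_{b+1-k}$ for $0\le k\le b$. The Jacobian of these $b+1$ functions with respect to $\tilde u_1,\dots,\tilde u_{b+1}$ is therefore nonzero for generic parameters. Hence they are algebraically independent over $\mathcal P(u_0,\dots,u_b)$, and $S_2^{b+1}I=I$ forces $I\in\mathcal P$.

In general, write $I=I_0+\sum I_{ik}\theta_{i,k}$. The $I_{ik}$ and $\Delta_1I$ are invariants in $\mathcal F$, so they lie in $\mathcal P$. Suppose $k\ge1$ is maximal with $I_{1k}\ne0$.

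By (b), $\Delta_1I_0$ involves no $u_l$ with $l<0$, so neither does $I_0$. Also by (b), the last variable of $I_0$ in this direction is $u_{k+1}$, and
$$S_1(\partial I_0/\partial u_{k+1})=-I_{1k}\,\partial(\Delta_1\theta_{1,k})/\partial u_{k+2}.$$
The right-hand side depends on $u_0$, so $I_0$ depends on $u_{-1}$, a contradiction.

The same argument applied to $\Delta_2I=0$ gives $I_{2k}=0$ for $k\ge1$. Then both $\Delta_jI_0$ lie in $\mathcal P$. This forces $I_0\in\mathcal P$, and hence $I_{20}=0$.

**Step 2. Symbols.**

At the point $\alpha$, introduce formal factors $e_\pm$ with $S_je_\pm=e_\pm/\omega_j^\mp$. Then $W=e_\pm(y-v^\mp)^2$ satisfies $S_jW=L_jW$. By Lemma 1,
$$\psi_\pm=e_\pm f_\lambda(u,v^\mp)$$
solves $\ell(\psi_\pm)=0$. For $s_j=S_j\psi_\pm/\psi_\pm$, the order of $s_1$ is $\mp1$ and that of $s_2$ is $0$.

Let $\mathcal N_\pm$ be the $\mathcal P$-linear derivation with characteristic $\psi_\pm$. The operator $s_1S_1-1$ is bijective on $\mathcal F((\varepsilon))$. So $\mathcal N_\pm$ extends uniquely to $\mathcal A$, commuting with both shifts, with $\mathcal N_\pm\theta_{i,k}\in\mathcal F((\varepsilon))\psi_\pm$.

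Define the *symbols* $\sigma_\pm(K)=\mathcal N_\pm K/\psi_\pm$. For $K\in\mathcal F$, the symbol $\sigma_\pm(K)$ has a pole of order $l\geq1$ exactly when $u_{\pm l}$ is the extreme variable of $K$ on that side. By (b), $\sigma_+(\theta_{1,k})$ has a pole of order at most $k+1$, and $\sigma_+(\theta_{2,k})$ is regular.

*If $K$ is the characteristic of a shadow and $\sigma_\pm(K)$ has a pole, then its leading coefficient $\sigma_0$ is $S_2$-invariant.*

To see this, apply $\mathcal N_\pm$ to (25). It follows that $\ell(\sigma_\pm(K)\psi_\pm)/\psi_\pm$ has at most a simple pole for the upper sign, and no pole for the lower sign. Its leading term is computed using $\ell(\psi_\pm)=0$. It is a nonzero multiple of $S_1(\sigma_0-S_2\sigma_0)$, respectively $\sigma_0-S_2\sigma_0$, and so it must vanish.

By Step 1 and (a), $\sigma_\pm(V_lu)$ has a pole of order $l$ with leading coefficient $c_l^\pm\in\mathcal P\setminus\{0\}$. By (14),
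$$G_lu-\sum_{k=0}^{l-1}\theta_{1,k}N_{l-1-k}$$
is local and involves no $u_k$ with $k>l$. So $\sigma_+(G_lu)$ has a pole of order $l$ with leading coefficient in $-c_l^+n+\mathcal P$. The symbols $\sigma_+$ of $\tilde V_l$ and $\tilde G_l$ are regular. The corresponding statements hold for the symbols $\tilde\sigma_\pm$ at $\beta$.

**Step 3. A shadow with $K\in\mathcal F$ and regular $\sigma_+(K),\tilde\sigma_+(K)$ is a point shadow.**

Such a $K$ involves no $u_l$ or $\tilde u_l$ with $l>0$. Suppose that $u_{-l}$, with $l\geq 1$, is its extreme variable. Steps 1 and 2 for $\sigma_-$ show that $\partial K/\partial u_{-l}$ is a nonzero $\mathcal P$-multiple of $\partial N_{l-1}/\partial u_{-l}$. By (a) it then depends on $u_1$, which is impossible. The same holds in the other direction, so $K=K(u)$.

Fix any value of $u$ and take $x,y$ generic. Since $f_\alpha(u,\cdot)\not\equiv0$ for Q4, (1) shows that $z$ is generic and $Q_u\ne0$. So (25) shows that $K$ has no pole there. By Möbius covariance this also applies at infinity, and $K$ is quadratic.

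Subtracting a Möbius field gives $K=0$, so $ZQ$ is proportional to $Q$. By (1), $Zf_\alpha=sf_\alpha$ and $Zf_\beta=sf_\beta$ with the same $s\in\mathcal P$. Subtracting $s$ times the scaling gives $Zf_\alpha=Zf_\beta=0$. Hence $Zr=Z\alpha=Z\beta=0$.

**Step 4. Shadows of degree at most one.**

By Steps 1 and 2, a pole of order $l$ in $\sigma_+(K)$ has leading coefficient in $\mathcal P+\mathcal Pn$. It can be lowered by subtracting multiples of $G_l$ and $V_l$. Repeating this, first at $\alpha$ and then at $\beta$, we make $\sigma_+(K)$ and $\tilde\sigma_+(K)$ regular.

Write $K=K_0+\sum\theta_{i,k}K_{ik}$. Each $\partial/\partial\theta_{i,k}$ commutes with the shifts. So $K_{ik}$ is the characteristic of a local shadow annihilating $\mathcal P$. Its symbols are the coefficients of $\theta_{i,k}$ in those of $K$, so they are regular. By Step 3 it is a point shadow annihilating $r$, and thus $K_{ik}=0$. Step 3 applied to $K_0$ proves part 1 for degree at most one.

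We also determine which of these shadows annihilate $\mathcal P$. By (4),
$$Z_TE=(\operatorname{Res}\xi)\big(2E^2-\tfrac13g_2\big),\qquad Z_Tj=(\operatorname{Res}\xi)\,\frac{18\cdot1728\,g_2^2g_3}{g_2^3-27g_3^2}.\tag{26}$$
If $Z_T$ plus a point shadow annihilates $\mathcal P$, then $\operatorname{Res}\xi=0$. So $Z_TE=0$ and the point shadow vanishes. Moreover, $\kappa$ is then elliptic and lies in $\mathfrak L$. Since $Z_T\alpha_i=0$, we have $\xi=-\kappa+\eta$, and replacing $\xi$ by $-\kappa$ does not change $Z_T$.

Conversely, for $\xi\in\mathfrak L$ the residue theorem gives $\operatorname{Res}\xi=0$ and $\kappa=-\xi$. Hence $Z_T\mathcal P=0$ and $\eta=0$.

**Step 5. There are no shadows of higher degree.**

By differentiating in the $\theta_{i,k}$, it suffices to exclude degree two. By Step 4, each $\partial K/\partial\theta_{i,k}$ then equals $Z_Tu$ for some $T$ with $\xi=\xi^{ik}\in\mathfrak L$. Only finitely many $\xi^{ik}$ are nonzero. Symmetry of second derivatives gives
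$$\operatorname{Res}_{\alpha_j}\xi^{ik}\varepsilon^{l-1}N=\operatorname{Res}_{\alpha_i}\xi^{jl}\varepsilon^{k-1}N.$$

For $j\ne i$, (a) shows that both sides vanish, so $\xi^{ik}$ is regular at $\alpha_j$. For $j=i$ and $l=0$, it shows that
$$\varepsilon^{-1}\xi^{ik}-\varepsilon^{k-1}\xi^{i0}$$
is regular at $\alpha_i$.

Let $k$ be maximal with $\xi^{ik}\ne0$. The relation for $k+1$ shows that $\varepsilon^k\xi^{i0}$ is regular. The relation for $k$ then shows that $\xi^{ik}$ is regular at $\alpha_i$. An elliptic function without poles which vanishes at $0$ is zero, a contradiction. So all $\xi^{ik}$ vanish and $K$ has degree at most one.

This proves part 1. Part 2 follows from Step 4, from (21) with $\eta=0$ and $Z\mathcal P=0$, and from (a). In part 3, $\xi$ has a simple pole at $\alpha$ and no pole at $\beta$. So $\operatorname{Res}\xi\ne0$, and (26) applies. $\square$

## 7 Symmetries and differential–difference equations

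The flow of $V_1$ is the YdKN equation
$$\partial_tu=\frac{f(u,u_1)}{u_1-u_{-1}}-\frac12\partial_{u_1}f(u,u_1).$$
Its general case, in which $r$ has simple roots, corresponds to $f=f_\alpha$ for Q4.

For $T$ supported at $\alpha$, formula (16) involves only the $u_k$, $n$ and the $\theta_{1,k}$, and defines a flow $\partial_\tau u=Z_Tu$. Represent $L_1$ by a unimodular matrix $\mathrm L$, and $M$ by a traceless matrix $\mathrm M$. Then (17) is the compatibility condition of
$$S_1\Psi=\mathrm L\Psi,\qquad \partial_\tau\Psi=\mathrm M\Psi,\qquad\partial_\tau\lambda=\kappa(\lambda),$$
with the parameters moving according to (16).

For $\xi=0$ this is the isospectral hierarchy. For $G_k$ with $k\geq2$ we obtain the non-isospectral hierarchy
$$\partial_\tau\lambda=\frac1{(k-2)!}\,\partial_\mu^{\,k-2}\big(\zeta(\mu-\lambda)-\zeta(\mu)\big)\Big|_{\mu=\alpha}.$$
By (26), $G_2$ is the only member which changes the curve. The Lax operators obey the same commutation relations as the flows, by the identity $\hat Z_aM_b-\hat Z_bM_a+[M_a,M_b]=M_c$ proved in Section 5.

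## 8 Conclusions and perspectives

The master symmetries of all ABS equations arise from vector fields at the two points $\alpha,\beta$ of the spectral curve, and their commutators are given by (21). For Q4 this answers the question of [X11] by formula (20). It also explains why that symmetry cannot be found with $g_2$ and $g_3$ held fixed.

Completeness has been proved only for Q4 with generic parameters, and for characteristics in $\mathcal A$. This ring contains neither the logarithmic potential of the lowest conservation law nor the factors $(-1)^n,(-1)^m$. We have not addressed whether the $G_k$ are variational symmetries. Since the elements of $\mathfrak L$ fix all parameters, it would also be natural to study the solutions of Q4 invariant under them.

## Appendix. The ABS equations and their polynomials

Put $A=e^{-\alpha/2}$, $B=e^{-\beta/2}$ and $C=\alpha(u-y)(x-z)-\beta(u-x)(y-z)$. The polynomials $Q$ are as follows, with Q4 in Jacobi form.

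- H1: $(u-z)(x-y)-\alpha+\beta$
- H2: $(u-z)(x-y)+(\beta-\alpha)(u+x+y+z+\alpha+\beta)$
- H3: $A(ux+yz)-B(uy+xz)+\delta(A^2-B^2)$
- Q1: $C+\delta^2\alpha\beta(\alpha-\beta)$
- Q2: $C+\alpha\beta(\alpha-\beta)(u+x+y+z-\alpha^2+\alpha\beta-\beta^2)$
- Q3: $(B^2-A^2)(uz+xy)+B(A^2-1)(ux+yz)-A(B^2-1)(uy+xz)-\delta^2\frac{(A^2-B^2)(A^2-1)(B^2-1)}{4AB}$
- Q4: $\operatorname{sn}\alpha\,(ux+yz)-\operatorname{sn}\beta\,(uy+xz)-\operatorname{sn}(\alpha-\beta)\big(uz+xy-k\operatorname{sn}\alpha\operatorname{sn}\beta\,(1+uxyz)\big)$

For the Q equations, $f_\lambda=F(\lambda)$ and $h_{\lambda\nu}=F(\lambda-\nu)$, where $F(t)$ is given by:

- Q1: $\big((x-y)^2-\delta^2t^2\big)/t$
- Q2: $\big((x-y)^2-2t^2(x+y)+t^4\big)/t$
- Q3: $\dfrac{x^2+y^2-2xy\cosh(t/2)}{2\sinh(t/2)}+\dfrac{\delta^2}2\sinh(t/2)$
- Q4: $\big(x^2+y^2-2xy\operatorname{cn}t\operatorname{dn}t-k\operatorname{sn}^2t\,(1+x^2y^2)\big)/\operatorname{sn}t$

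For H1, H2 and H3, $f_\lambda$ is $1$, $2(x+y+\lambda)$ and $xy+\delta e^{-\lambda/2}$. The corresponding $h$ is that of Q1$_0$, Q1$_1$ and Q3$_0$.

Relation (3) is read off from this list. For Q4, the eigenvalues of $R(t)$ on $y$ and $1\pm y^2$ are $\operatorname{cn}t\operatorname{dn}t/\operatorname{sn}t$ and $(1\mp k\operatorname{sn}^2t)/\operatorname{sn}t$. Their squares differ by constants from $\operatorname{sn}^{-2}t+k^2\operatorname{sn}^2t$, which is a Weierstrass function up to a constant.

**Proof of (5).** As functions of $\mu$, the two sides have the same principal parts at $\mu=\lambda$ and $\mu=\nu$.

For the H equations, their difference is therefore a rational function of $\mu$ or $e^\mu$ without poles. By the list above it is bounded at both ends and tends to zero as $\mu\to+\infty$. So it vanishes.

For the Q equations it suffices, by continuity in $E$, to treat Q4. Let a dot denote the action of (4) on $E$ at fixed argument. The classical formulas of [FS] are
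$$\dot\wp=\zeta\wp'+2\wp^2-\tfrac13g_2,\qquad\dot\zeta(t)=-\zeta\wp-\tfrac12\wp'+\tfrac1{12}g_2t.$$
An eigenvalue $\rho=\sqrt{\wp-e}$ of $R$ has $\dot e=2e^2-g_2/3$, so that $\dot\rho=\zeta\rho'+(\wp+e)\rho$. With $t=\lambda-\nu$, identity (5) states that
$$\dot\rho(t)=-\rho(\mu-\nu)\rho'(\mu-\lambda)-\wp(\mu-\lambda)\rho(t)-\rho'(t)\big(\zeta(\mu-\lambda)-\zeta(\mu-\nu)\big).$$
The right-hand side is elliptic in $\mu$ and has no poles. Its value at $\mu=\lambda$ is $\frac12\rho''+\frac e2\rho+\zeta\rho'$. This equals $\dot\rho$, because $\rho''=(2\wp+e)\rho$. The case $\nu=o$ is $\nu=0$, since $\chi(0,\mu)=0$.

**Proof of (6).** The identity is trivial on $E$, so it suffices to apply it to a variable $\lambda$.

For the H equations, the difference of the two sides is rational in $\lambda$ or $e^\lambda$. Its poles at $\lambda=\mu,\nu$ cancel, and it tends to zero at both ends. So it vanishes.

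For the Q equations, put $a=\mu-\lambda$, $b=\nu-\lambda$ and $d=a-b$. The difference is $\Omega(\lambda)-\Omega(0)$, where
$$\Omega=D_\mu\zeta(b)-D_\nu\zeta(a)-2\wp(d)\big(\zeta(a)-\zeta(b)\big).$$
With $U=\zeta(a)-\zeta(b)-\zeta(d)$, the formula for $\dot\zeta$ gives
$$\Omega=\big(\wp(a)+\wp(b)-2\wp(d)\big)U+\tfrac12\big(\wp'(a)-\wp'(b)\big)-\tfrac1{12}g_2d-2\wp(d)\zeta(d).$$
By the addition theorem,
$$(\wp(b)-\wp(d))U=\tfrac12(\wp'(b)-\wp'(d)),\qquad(\wp(a)-\wp(d))U=-\tfrac12(\wp'(a)+\wp'(d)).$$
Hence $\Omega$ depends only on $d=\mu-\nu$, and the difference vanishes. $\square$

## References

[A] V. E. Adler, 3D consistency of negative flows, arXiv:2407.09813.

[ABS] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Comm. Math. Phys.* 233 (2003) 513–543.

[An] S. C. Anco et al., Symmetries and conservation laws of the generalized Krichever–Novikov equation, arXiv:1407.1258.

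[FS] G. Frobenius, L. Stickelberger, Über die Differentiation der elliptischen Functionen nach den Perioden und Invarianten, *J. reine angew. Math.* 92 (1882).

[GO] P. G. Grinevich, A. Yu. Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\partial_j$ and Segal–Wilson $\tau$-function, in *Problems of Modern Quantum Field Theory*, Springer, 1989.

[KN] I. M. Krichever, S. P. Novikov, Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons, *Funct. Anal. Appl.* 21 (1987).

[LPSY] D. Levi, M. Petrera, C. Scimiterna, R. Yamilov, On Miura transformations and Volterra-type equations associated with the Adler–Bobenko–Suris equations, *SIGMA* 4 (2008) 077.

[MF] W.-X. Ma, B. Fuchssteiner, Algebraic structure of discrete zero curvature equations and master symmetries of discrete evolution equations, arXiv:solv-int/9809009.

[MWX] A. V. Mikhailov, J. P. Wang, P. Xenitidis, arXiv:1004.5346 and arXiv:1009.2403.

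[OS] A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, *Lett. Math. Phys.* 12 (1986).

[R] A. G. Rasin, Infinitely many symmetries and conservation laws for quad-graph equations via the Gardner method, arXiv:1001.0724.

[RH] O. G. Rasin, P. E. Hydon, Symmetries of integrable difference equations on the quad-graph, *Stud. Appl. Math.* 119 (2007) 253–269.

[RS] A. G. Rasin, J. Schiff, The Gardner method for symmetries, arXiv:1102.2591.

[Sk] E. K. Sklyanin, On complete integrability of the Landau–Lifshitz equation, LOMI preprint E-3-1979.

[STS] M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, *Funct. Anal. Appl.* 17 (1983).

[T] K. Takasaki, Gaudin model, KZ equation, and isomonodromic problem on torus, arXiv:hep-th/9711058.

[TTX] A. Tongas, D. Tsoubelis, P. Xenitidis, Affine linear and $D_4$ symmetric lattice equations: symmetry analysis and reductions, *J. Phys. A* 40 (2007) 13353–13384.

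[X09] P. Xenitidis, Integrability and symmetries of difference equations: the Adler–Bobenko–Suris case, arXiv:0902.3954.

[X11] P. Xenitidis, Symmetry algebra of discrete KdV equations and corresponding differential-difference equations of Volterra type, arXiv:1105.4779.
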